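\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\lra}{\longrightarrow}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathcal{P}^1}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Map}{\mathrm{Map}}

\begin{document}
\title{Finite complexes with prescribed higher coassociativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$ we construct a finite complex which has a
co--$A_n$ structure but no co--$A_{n+1}$ structure. Given any prime
$p>n$, the complex can be chosen so that no co--$A_{n+1}$ structure
exists even after localisation at $p$. Together with the classical
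example for $n=2$, this shows that all levels of higher homotopy
coassociativity are distinct. The examples are cones on maps into a
suspension with $n-1$ odd-dimensional cells, and we show that fewer
such cells do not suffice for this construction. The obstruction is
read off from a polynomial de Rham complex in characteristic $p$.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

The pinch map makes every suspension a co--$H$--space, and this
comultiplication is coassociative up to homotopies of all orders. As
in Stasheff's theory of $A_n$--spaces~\cite{St}, these homotopies can
be imposed one at a time. The resulting hierarchy was studied by
Saito~\cite{Sa} and by Klein, Schw\"anzl and Vogt~\cite{KSV}. We use
its counital, cosimplicial form. Here $\Delta_{\leq n}$ is the
category of the ordered sets $[0],\ldots,[n]$, and all diagrams are
homotopy coherent.

\begin{definition}
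\label{defcoan} A \emph{co--$A_n$ structure} on a pointed space $X$ is
a diagram $X^\bullet$ of pointed spaces on $\Delta_{\leq n}$, with
$X^0\simeq *$ and $X^1=X$, such that for each $j\leq n$ the inclusions
$\{i-1,i\}\subset[j]$, $1\leq i\leq j$, induce a homotopy equivalence
$\bigvee_{i=1}^jX\lra X^j$.
\end{definition}

A co--$A_2$ structure is a comultiplication with a counit, and a
co--$A_3$ structure adds a coassociating homotopy. Each level gives a
desuspension theorem: a co--$A_n$ complex is a suspension when its
dimension is at most about $n+1$ times its connectivity
(cf.~\cite{Ga,Sa,KSV}).

It is natural to ask whether every level is a real restriction, and few
examples bear on this. For an odd prime $p$, the complex
$S^3\cup_{\alpha_1}e^{2p+1}$ is a co--$H$--space~\cite{BHi} with no
homotopy coassociative comultiplication~\cite{Be}. Berstein and
Harper~\cite{BHa} found homotopy coassociative co--$H$--spaces which
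are not suspensions. We know of no earlier example separating level $n$
from level $n+1$ for a prescribed $n\geq4$. For $H$--spaces Stasheff
separated the levels $p-1$ and $p$, but the pattern does not dualise:
the complex $S^3\cup_{\alpha_1}e^{2p+1}$ already fails at the third
level, whatever $p$ is.

This paper separates all the remaining levels.

\begin{theorem}
\label{main} Let $n\geq3$ and let $p>n$ be a prime. There are finite
complexes of arbitrarily high connectivity which have a co--$A_n$
structure and whose localisations at $p$ have no co--$A_{n+1}$
structure.
\end{theorem}

Since localisation preserves co--$A_{n+1}$ structures, these complexes
have none integrally either. Every possible comultiplication is ruled
out, not just a preferred one. We do not treat $p$--local spaces with
$n\geq p$.

Until the last paragraph of the paper, spaces and spectra are localised
at a prime $p\geq5$. We put $q=2p-2$, $R=\mathbb{Z}_{(p)}$ and
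$G=\Sigma_p$. Homology is reduced and has coefficients in $\F$ unless
stated otherwise. We fix an integer $b$ and let $m$ be large compared
with $p$ and $b$. The symbol $O(1)$ denotes a quantity bounded in terms
of $p$ and $b$.

Write $P_w$ for the stages and $D_w$ for the layers of the Goodwillie
tower of the identity. The examples have the following form.

\begin{definition}
\label{deflayer} Let $A$ and $Z$ be finite complexes with cells in
dimensions $[m,m+b]$ and $[pm-b,pm+b]$ respectively. A map
$f\colon\Sigma Z\lra\Sigma A$ is a \emph{layer map} if its composite
with $\Sigma A\lra P_p(\Sigma A)$ lifts to $D_p(\Sigma A)$. The
homotopy cofibre of $f$ is denoted by $X_f$.
\end{definition}

As $m$ is large, $A$ and $Z$ are triple suspensions.
Theorem~\ref{main} follows from a sharp bound in terms of the number of
cells of $A$.

\begin{theorem}
\label{sharp} Let $2\leq r\leq p-2$.
\begin{itemize}
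\item[(a)] Suppose that $A$ has $r$ cells, all of even dimension, and
that $f$ is a layer map. If $X_f$ has a co--$A_{r+2}$ structure, then
$f$ is a suspension.
\item[(b)] Let $b=2p^3$. For infinitely many $m$ there are such a
complex $A$ and a layer map $f$ for which $X_f$ has a co--$A_{r+1}$
structure but no co--$A_{r+2}$ structure.
\end{itemize}
\end{theorem}

The proof reduces the problem to a stable lifting problem in the
$p$th layer, whose obstructions form a de Rham complex. The use of
totalisations as partial desuspensions goes back to Hopkins~\cite{Ho}.
Separating layers by the eigenvalues of a degree map is in the spirit
of Zabrodsky's power spaces~\cite{Za}. Harper and Zabrodsky~\cite{HZ}
used long strings of $\St$ to detect higher order obstructions in
$H$--spaces, and we use such strings in a similar way.

\section{Preliminaries}
We collect the facts about totalisations, Goodwillie layers and spectra
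with a $G$--action on which the later sections depend.

\subsection{Totalisations}
For a diagram $F^\bullet$ of pointed spaces or spectra on
$\Delta_{\leq k}$ and $j\leq k$, let $T_jF^\bullet$ be its homotopy
limit over $\Delta_{\leq j}$. This is a finite homotopy limit. The
fibre of $T_jF^\bullet\lra T_{j-1}F^\bullet$ is $\Omega^jN^j$, where
$N^j$ is the total fibre of the $j$--cube of codegeneracies out of
$F^j$ (cf.~\cite[Chapter X]{BK}). If $F^0\simeq*$, then
$T_1F^\bullet\simeq\Omega F^1$.

Put $\Gamma^j=\Delta^j/\mathrm{sk}_0\Delta^j$, a wedge of $j$ circles
up to homotopy. Then $A\wedge\Gamma^\bullet$ is the standard
co--$A_k$ structure on $\Sigma A$. The diagram
$\mathrm{sk}_0\Delta^\bullet$ is corepresented by $[0]$. Hence, when
$F^0\simeq*$,
\begin{equation}
\label{adjoint}
\Map(A\wedge\Gamma^\bullet,F^\bullet)\simeq\Map(A,T_kF^\bullet).
\end{equation}

\begin{lemma}
\label{additive} Suppose that $F^0\simeq*$, that $F^1$ is simply
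connected, and that $c>2k+1$. If for each $j\leq k$ the map
$F^j\lra(F^1)^j$ given by the $j$ surjections $[j]\to[1]$ is
$c$--connected, then $T_kF^\bullet\lra\Omega F^1$ is
$(c-2k)$--connected.
\end{lemma}
\begin{proof}
These maps take the $j$--cube of codegeneracies to the cube of
projections of $(F^1)^j$. For $j\geq2$ the latter has contractible
total fibre. So $N^j$ is $(c-j-1)$--connected and $\Omega^jN^j$ is
$(c-2j-1)$--connected. The Lemma follows by induction on $j$.
\end{proof}

\subsection{The Goodwillie tower}
We use the following facts from \cite{Go,Jo,AM}. If $Y$ is
$m$--connected, then $Y\lra P_pY$ is $((p+1)m-O(1))$--connected. The
fibre of $P_wY\lra P_{w-1}Y$ is
\[
D_wY=\Omega^\infty\big(\partial_w\wedge(\Sigma^\infty Y)^{\wedge w}\big)_{h\Sigma_w},
\]
where the underlying spectrum of $\partial_w$ is a finite wedge of
spheres of dimension $1-w$. Also $P_1=D_1=\Omega^\infty\Sigma^\infty$.
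Finally, there is an isomorphism of $RG$--modules
\begin{equation}
\label{lie}
\pi_0\big(\Sigma^{-1}\partial_p\wedge(S^1)^{\wedge p}\big)\cong\Lie(p),
\end{equation}
where $\Lie(p)$ is the multilinear part of the free Lie algebra over
$R$ on $p$ letters (cf.~\cite{AB}).

\subsection{Projective $G$--spectra}
By a $G$--spectrum we mean a spectrum with a homotopy coherent action
of $G$. Call it \emph{pure of degree $d$} if its underlying spectrum is
a finite wedge of copies of $S^d$. Call it \emph{projective} if it is a
retract of a finite wedge of copies of $G_+$.

Splitting idempotents shows that each finitely generated projective
$RG$--module is $\pi_0\Q$ for a projective $G$--spectrum $\Q$. A pure
$G$--spectrum of degree $0$ which is induced from a subgroup of order
prime to $p$ is projective, by the transfer. Since $G_+$ is also
coinduced from the trivial group, for $B$ pure of degree $d$ and $\Q$
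projective we have
\begin{equation}
\label{maps} [B,\Q]^G=\begin{cases}
\mathrm{Hom}_{RG}(\pi_0B,\pi_0\Q)&\text{if }d=0,\\
0&\text{if }d<0.\end{cases}
\end{equation}

For a spectrum $E$ write $B(E)=(B\wedge E^{\wedge p})_{hG}$. If $\Q$ is
projective, then $\Q(E)$ is a natural retract of a wedge of copies of
$E^{\wedge p}$, and
\begin{equation}
\label{homology}
H_*\Q(E)\cong\big(\pi_0\Q\otimes(H_*E)^{\otimes p}\big)_G
\end{equation}
compatibly with the Steenrod operations.

Let $B_1$ be pure of degree $0$. A \emph{coresolution} of $B_1$ is a
tower $B_p\lra\cdots\lra B_1$ of $G$--spectra with cofibre sequences
\[
B_j\lra B_{j-1}\lra\Sigma^{2-j}\Q_j\qquad(2\leq j\leq p),
\]
in which $\Q_j$ is projective and $B_j$ is pure of degree $1-j$.

\begin{lemma}
\label{compare} For any two coresolutions $B_\bullet$ and
$B'_\bullet$ of $B_1$ and any $k\leq p$, the map $B_k\lra B_1$ lifts to
$B'_k$.
\end{lemma}
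\begin{proof}
The successive obstructions lie in $[B_k,\Sigma^{2-j}\Q'_j]^G$ for
$2\leq j\leq k$. These groups vanish by~\eqref{maps}, since
$1-k<2-j$.
\end{proof}

\section{Co--$A_k$ structures on mapping cones}

We first show that any co--$A_k$ structure on $X_f$ forces a condition
on $f$ that refers only to the standard structure on $\Sigma A$.

\begin{proposition}
\label{cone} Let $A$ and $Z$ be as in Definition~\ref{deflayer}, let
$f\colon\Sigma Z\lra\Sigma A$ be any map, and let $2\leq k\leq p$. The
cofibre $X$ of $f$ has a co--$A_k$ structure if and only if the adjoint
$Z\lra\Omega\Sigma A$ of $f$ lifts to $T_k(A\wedge\Gamma^\bullet)$.
\end{proposition}
\begin{proof}
By~\eqref{adjoint}, a lift gives a map
$Z\wedge\Gamma^\bullet\lra A\wedge\Gamma^\bullet$ which is $f$ in
degree one. Its levelwise cofibre is a co--$A_k$ structure on $X$.

Conversely, let $X^\bullet$ be a co--$A_k$ structure on $X$. The map
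$X^j\lra(X^1)^j$ is the inclusion of the wedge into the product, so it
is $2m$--connected. By Lemma~\ref{additive},
$T_kX^\bullet\lra\Omega X$ is $(2m-O(1))$--connected. The adjoint of
the inclusion $i\colon\Sigma A\lra X$ therefore lifts to
$T_kX^\bullet$. By~\eqref{adjoint} we obtain a map
$A\wedge\Gamma^\bullet\lra X^\bullet$, which in degree $j$ is a wedge
of $j$ copies of $i$.

Let $F^\bullet$ be its levelwise fibre and $C^\bullet$ its levelwise
cofibre. Then $C^\bullet$ is a co--$A_k$ structure on $\Sigma^2Z$, so
$C^j\lra(C^1)^j$ is $(2pm-O(1))$--connected. By the Blakers--Massey
theorem, $F^j\lra\Omega C^j$ is $((p+1)m-O(1))$--connected. Hence so is
$F^j\lra(F^1)^j$, and by Lemma~\ref{additive} so is
$T_kF^\bullet\lra\Omega F^1$.

As $i\circ f$ is null homotopic, $f$ lifts to $F^1$. Since
$\dim Z\leq pm+b$, the adjoint $Z\lra\Omega F^1$ lifts to
$T_kF^\bullet$. Composing with
$T_kF^\bullet\lra T_k(A\wedge\Gamma^\bullet)$ gives the required lift.
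\end{proof}

\section{Reduction to the $p$th layer}

In this section we turn the lifting problem of Proposition~\ref{cone}
into a stable one. For $1\leq j\leq p$ define
\[
\Theta_j=T_j\,\Sigma^\infty(\Gamma^\bullet)^{\wedge p},\qquad
B_j=\partial_p\wedge\Theta_j.
\]
Put $E=\Sigma^\infty A$. Finite homotopy limits of spectra commute with
smash products and homotopy orbits, so
\[
T_jD_p(A\wedge\Gamma^\bullet)\simeq\Omega^\infty B_j(E).
\]
In particular $\Omega D_p(\Sigma A)\simeq\Omega^\infty B_1(E)$. Every
stable map $\bar f\colon\Sigma^\infty Z\lra B_1(E)$ gives a map
$\Sigma Z\lra P_p(\Sigma A)$, which lifts uniquely to $\Sigma A$. The
maps $f$ obtained in this way are exactly the layer maps.

\begin{lemma}
\label{tower} The tower $B_\bullet$ is a coresolution of $B_1$, and
$\pi_0B_1\cong\Lie(p)$.
\end{lemma}
\begin{proof}
As $\Theta_1=\Sigma^{-1}\Sigma^\infty(S^1)^{\wedge p}$, the statement
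about $B_1$ is~\eqref{lie}. For the diagram
$\Sigma^\infty(\Gamma^\bullet)^{\wedge p}$, the total fibre $N^j$ is a
wedge of copies of $(S^1)^{\wedge p}$ indexed by the surjections
$\{1,\ldots,p\}\to\{1,\ldots,j\}$. For $j\geq2$ their stabilisers have
order prime to $p$. So $\Q_j=\Sigma^{-1}\partial_p\wedge N^j$ is
projective, and the fibre of $B_j\lra B_{j-1}$ is $\Sigma^{1-j}\Q_j$.

It remains to show that $\Theta_j$ is pure of degree $p-j$. Let
$M=H_1(\Gamma^\bullet;R)$. The group $H_{p-i}(\Theta_j;R)$ is the $i$th
cohomology group of the normalised cochain complex of $M^{\otimes p}$,
cut off above degree $j$. The normalised complex of $M$ is $R$ in
degree one. By the Eilenberg--Zilber theorem, the cohomology of
$M^{\otimes p}$ is $R$, in degree $p$. So the truncated complex has
cohomology only in degree $j$. That group embeds in the next cochain
group if $j<p$, and equals $R$ if $j=p$. In both cases it is free.
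\end{proof}

\begin{theorem}
\label{reduction} Let $f$ be the layer map defined by $\bar f$, and let
$2\leq k\leq p$. Then $X_f$ has a co--$A_k$ structure if and only if
$\bar f$ lifts to $B_k(E)$.
\end{theorem}
\begin{proof}
For a functor $F$, abbreviate $T_kF(A\wedge\Gamma^\bullet)$ to $T_kF$,
and let $JF$ be the fibre of $T_kF\lra T_1F$. Write $Z=\Sigma Z_0$,
with $Z_0$ a double suspension. There is a natural exact sequence of
abelian groups
\[
[Z,T_kF]\lra[Z,T_1F]\stackrel{\partial}{\lra}[Z_0,JF].
\]
The maps $T_j\mathrm{Id}\lra T_jP_p$ are $((p+1)m-O(1))$--connected.
So by Proposition~\ref{cone}, $X_f$ has a co--$A_k$ structure exactly
when $\partial\bar f\in[Z_0,JD_p]$ maps to zero in $[Z_0,JP_p]$. On the
other hand, $\bar f$ lifts to $B_k(E)$ exactly when
$\partial\bar f=0$. It is therefore enough to show that the connecting
homomorphism
\[
\partial'\colon[Z,JP_{p-1}]\lra[Z_0,JD_p]
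\]
of the fibration $JD_p\lra JP_p\lra JP_{p-1}$ is zero.

Let $\zeta$ be a primitive root modulo $p$, and let
$\theta\colon A\lra A$ be $\zeta$ times the identity. The operator
$\epsilon=\theta_*-\zeta^p$ acts on all these groups and commutes with
the maps between them.

Let $2\leq w\leq p-1$. Then
$JD_w=\Omega^\infty(B\wedge E^{\wedge w})_{h\Sigma_w}$ for a
$\Sigma_w$--spectrum $B$ independent of $A$. As $w!$ is a unit, the
projection of $B\wedge E^{\wedge w}$ onto its homotopy orbits has a
section. So $\theta$ acts on $[\Sigma^iZ_0,JD_w]$ as multiplication by
$\zeta^w$ for all $i\geq0$. Since $\zeta^w\not\equiv\zeta^p \pmod p$,
the operator $\epsilon$ is invertible there. Also $JP_1\simeq*$ by
Lemma~\ref{additive}, because $P_1$ takes wedges to products. By the
five lemma and induction on $w$, $\epsilon$ is invertible on
$[\Sigma^iZ_0,JP_{p-1}]$ for all $i\geq1$.

By Lemma~\ref{tower}, the spectrum underlying $JD_p$ has a finite
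filtration, natural in $E$, with quotients $\Sigma^{1-j}\Q_j(E)$. On
each of these $\theta$ acts as multiplication by $\zeta^p$. So
$\epsilon$ is nilpotent on $[Z_0,JD_p]$. Thus $\epsilon$ is invertible
on the source of $\partial'$ and nilpotent on its target, and
$\partial'=0$.
\end{proof}

\section{The level of coassociativity of $X_f$}

\subsection{A de Rham model}
By Lemma~\ref{compare}, the coresolution in Theorem~\ref{reduction} may
be replaced by any other coresolution of $B_1$. We now choose a small
one. The next lemma is well known in modular representation theory.

\begin{lemma}
\label{pbw} There is an exact sequence
$0\lra\Lie(p)\lra Q_2\lra R\lra0$ of $RG$--modules, with $Q_2$
projective and $G$ acting trivially on $R$.
\end{lemma}
\begin{proof}
Regard $RG$ as the multilinear part of the free associative algebra on
$p$ letters. Its Poincar\'e--Birkhoff--Witt filtration starts with
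$\Lie(p)$ and has top quotient $R$. The other quotients are sums of
lattices induced from stabilisers of partitions of the letters into $i$
blocks, where $1<i<p$. These stabilisers have order prime to $p$, so
the quotients are projective. Projective lattices are injective with
respect to $R$--split monomorphisms. Hence $RG/\Lie(p)\cong Q\oplus R$
with $Q$ projective. Take $Q_2$ to be the kernel of $RG\lra Q$.
\end{proof}

Let $\Lambda^i$ be the $i$th exterior power of the permutation module
with basis $e_1,\ldots,e_p$. It is projective for $0<i<p$.
Multiplication by $e_1+\cdots+e_p$ makes $\Lambda^\bullet$ an
$R$--split exact complex starting with $\Lambda^0=R$. Splicing gives an
$R$--split exact sequence
\[
0\lra\Lie(p)\lra Q_2\lra\Lambda^1\lra\Lambda^2\lra\cdots.
\]
Using~\eqref{maps}, we realise its terms one at a time and take fibres.
This gives a coresolution $\widetilde B_\bullet$ of $B_1$ with
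$\pi_0\widetilde\Q_2=Q_2$ and $\pi_0\widetilde\Q_j=\Lambda^{j-2}$ for
$3\leq j\leq p$. Put
\[
\D_j=\widetilde B_j(E),\qquad Y_j=\widetilde\Q_j(E).
\]
There are cofibre sequences $\D_j\lra\D_{j-1}\lra\Sigma^{2-j}Y_j$, and
\begin{equation}
\label{criterion}
X_f\text{ has a co--}A_k\text{ structure}\iff
\bar f\colon\Sigma^\infty Z\lra\D_1\text{ lifts to }\D_k.
\end{equation}

Suppose from now on that $V=H_*E$ has dimension $r$ and is concentrated
in even degrees. Let
\[
\Phi^i=\mathrm{Sym}^{p-i}V\otimes\Lambda^iV
\]
be the space of polynomial $i$--forms of total weight $p$. The rule
\[
e_1\wedge\cdots\wedge e_i\otimes v_1\otimes\cdots\otimes v_p\longmapsto
v_{i+1}\cdots v_p\,dv_1\wedge\cdots\wedge dv_i
\]
identifies $(\Lambda^i\otimes V^{\otimes p})_G$ with $\Phi^i$. It turns
multiplication by $e_1+\cdots+e_p$ into the de Rham differential $d$.
So by~\eqref{homology}, $H_*Y_j=\Phi^{j-2}$ for $j\geq3$, and the maps
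$Y_j\lra Y_{j+1}$ determined by the tower induce $d$ up to sign. Since
$Q_2\lra R$ is onto, the image of $H_*Y_2\lra H_*Y_3$ is $d\Phi^0$.

Write $\Psi^i\subset\Phi^i$ for the closed forms. The K\"unneth theorem
reduces the cohomology of $\Phi^\bullet$ to the case of one variable.
It shows that $\Psi^i=d\Phi^{i-1}$ for $i\geq2$, and that
$\Psi^1/d\Phi^0$ has basis $x^{p-1}dx$, where $x$ runs through a basis
of $V$.

\subsection{An upper bound}
\begin{proposition}
\label{upper} Let $r\leq p-2$ and let $f$ be a layer map. If $X_f$ has
a co--$A_{r+2}$ structure, then $f$ is a suspension.
\end{proposition}
\begin{proof}
By~\eqref{criterion}, $\bar f$ lifts to $\D_{r+2}$. For $j>r+2$ we have
$\Phi^{j-2}=0$, so $Y_j$ is contractible. Thus $\bar f$ lifts to
$\D_p$, and by Lemma~\ref{compare} it lifts to $B_p(E)$. On a functor
evaluated at $A\wedge\Gamma^\bullet$, the totalisation $T_p$ is
Goodwillie's construction of the same name~\cite{Go}. As $D_p$ is
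$p$--excisive, $D_p(A)\lra\Omega^\infty B_p(E)$ is an equivalence. We
obtain a map $Z\lra D_p(A)\lra P_p(A)$. It lifts to $A$ for dimension
reasons, and the suspension of this lift is $f$.
\end{proof}

\subsection{A lower bound}
Let $2\leq r\leq p-2$, put $n=r+1$, and let $m$ be even. Take $E$ to be
the $m$--fold suspension of the symmetric summand of
$(S^0\cup_{\alpha_1}e^q)^{\wedge(r-1)}$. Then $V$ has a basis
$x_0,\ldots,x_{r-1}$ with $|x_i|=m+iq$, on which $t=\St_*$ acts by
\[
tx_i=x_{i-1}\quad(i>0),\qquad tx_0=0.
\]
The operator $t$ acts on $\Phi^\bullet$ as a derivation commuting with
$d$. We regard homology groups as modules over $\Pi=\F[t]/(t^p)$. The
following is a version of a result of Almkvist and Fossum~\cite{AF}.

\begin{lemma}
\label{free} The $\Pi$--module $\Phi^i$ is free for $1\leq i\leq r-1$.
\end{lemma}
\begin{proof}
The tensor product of a free $\Pi$--module with any module is free. So
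it suffices to show that $\mathrm{Sym}^kV$ is free when $p-r<k<p$.
Embed $V$ in $\Pi$, with quotient $U$ of dimension $p-r$. As $k<p$, the
de Rham complex along $U$,
\[
0\to\mathrm{Sym}^kV\to\mathrm{Sym}^k\Pi\to
\mathrm{Sym}^{k-1}\Pi\otimes U\to\cdots\to
\Pi\otimes\Lambda^{k-1}U\to\Lambda^kU\to0,
\]
is exact. Here $\Lambda^kU=0$. For $0<a<p$ the module
$\mathrm{Sym}^a\Pi$ is a summand of $\Pi^{\otimes a}$, so it is free.
All terms after the first are therefore free. The sequence splits from
the right, and the first term is free as well.
\end{proof}

For $1\leq j\leq n+1$, let $K_j$ be the cofibre of
$\D_{n+1}\lra\D_j$. Then $K_{n+1}\simeq*$, and there are cofibre
sequences
\begin{equation}
\label{cofK} K_j\lra K_{j-1}\lra\Sigma^{2-j}Y_j.
\end{equation}
In particular each $K_j$ is finite, and
$H_*K_n=\Sigma^{1-n}\Phi^r=\Sigma^{1-n}\Psi^r$.

Descending induction on $j$ gives $H_*K_j=\Sigma^{1-j}\Psi^{j-1}$ for
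$2\leq j\leq n$. Indeed, for $3\leq j\leq n$ the connecting map
of~\eqref{cofK} induces the surjection
$d\colon\Phi^{j-2}\lra\Psi^{j-1}$. So $K_j\lra K_{j-1}$ is zero in
homology, and its associated extension is
\begin{equation}
\label{extension}
0\lra\Psi^{j-2}\lra\Phi^{j-2}\lra\Psi^{j-1}\lra0.
\end{equation}

The case $j=2$ of~\eqref{cofK} shows that $H_*K_1$ lies in degrees
congruent to $pm$ or $pm-1$ modulo $q$. The part of the second kind is
$\Sigma^{-1}(\Psi^1/d\Phi^0)$, with one basis element in each degree
$pm-1+ipq$ for $0\leq i<r$. Consequently
\begin{equation}
\label{gap} H_{pm-1}K_1=\F\{\omega\},\qquad H_{pm-1+q}K_1=0,
\end{equation}
where $\omega=x_0^{p-1}dx_0$. We use the same letter for this class in
$H_*K_2$.

\begin{lemma}
\label{essential} Let $\phi\colon K_2\lra K_1$ be any map with
$\phi_*\omega=\omega$. Then the composite
$K_n\lra K_2\stackrel{\phi}{\lra}K_1$ is essential.
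\end{lemma}
\begin{proof}
Consider the mod $p$ Adams spectral sequence
\[
E_2^{s,u}=\Ext^{s,u}(H_*K_n,H_*K_1)\Longrightarrow[\Sigma^{u-s}K_n,K_1].
\]
By the composition pairing~\cite{Mo}, the composite is represented up
to sign by $\phi_*\kappa\in E_2^{n-2,n-2}$, where $\kappa$ is the
Yoneda product of the extensions~\eqref{extension}.

We first show that $\phi_*\kappa\neq0$. Let
$\lambda\colon H_*K_1\lra\F$ be the functional dual to $\omega$. It is
$\Pi$--linear by~\eqref{gap}. After restriction to $\Pi$, the class
$\lambda_*\phi_*\kappa$ is the image of $\lambda\phi_*$ under the
connecting homomorphisms
\[
\mathrm{Hom}_\Pi(\Psi^1,\F)\lra\Ext^1_\Pi(\Psi^2,\F)\lra\cdots\lra
\Ext^{r-1}_\Pi(\Psi^r,\F).
\]
All but the first of these are injective by Lemma~\ref{free}. The
kernel of the first consists of the functionals which extend
$\Pi$--linearly to $\Phi^1$. Such a functional vanishes on $\omega$,
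because $\omega=t(x_0^{p-1}dx_1)$ in $\Phi^1$. As
$\lambda\phi_*\omega=1$, we conclude that $\phi_*\kappa\neq0$.

A differential hitting $\phi_*\kappa$ would start in $E^{s,s+1}$ with
$0\leq s\leq n-4$. Over the Steenrod algebra, $\Ext^{s,u}(\F,\F)$
vanishes unless $u\equiv l\pmod q$ for some $0\leq l\leq s$. This
follows from the Cartan--Eilenberg spectral sequence
(cf.~\cite[Section 4.4]{Ra}). Now $H_*K_n$ lies in degrees congruent to
$pm+1-n$, and $H_*K_1$ in degrees congruent to $pm-e$ with
$e\in\{0,1\}$. Filtering both by degree, we see that
$E_2^{s,s+1}\neq0$ would require
\[
l\equiv s+2-n+e\pmod q
\]
for some $0\leq l\leq s$. But $l-(s+2-n+e)$ lies between $1$ and
$n-2$, and $n-2<q$. So these groups vanish and the composite is
essential.
\end{proof}

\begin{lemma}
\label{thom} For $m/2$ outside at most one residue class modulo $p$,
the map $t\colon H_{pm-2+q}\D_{n+1}\lra H_{pm-2}\D_{n+1}$ is onto.
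\end{lemma}
\begin{proof}
Write $B=\widetilde B_{n+1}$, which is pure of degree $-n$. The bottom
cell $S^m\lra E$ induces a map $B(S^m)\lra\D_{n+1}$ whose cofibre has
cells only in dimensions at least $pm+q-n$. It is therefore onto on
$H_{pm-2}$. So it suffices to show that $\St$ is injective on
$H^{pm-2}B(S^m)$.

Let $L=H_{-n}B$. We have $H^{i-n}(B_{hG})=H^i(G;L^*)$. By construction
$L$ is the $(n-1)$st cosyzygy of the trivial module $\F$. Since
$n\geq3$, dimension shifting gives
\[
H^{-2}(B_{hG})=H^{n-2}(G;L^*)\cong\widehat H^{-1}(G;\F)\cong\F.
\]
Let $a$ be a generator.

The sphere $(S^m)^{\wedge p}$ is the one-point compactification of
$m/2$ copies of the complex permutation representation of $G$. Let $U$
be its Thom class. Then $aU$ spans $H^{pm-2}B(S^m)$, and
$\St U=(m/2)\,yU$, where $y\in H^q(BG)$ is the sum of the $(p-1)$st
powers of the Chern roots of that representation. On a Sylow subgroup
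$C_p$, the class $y$ restricts to $-z^{p-1}$, with $z$ a generator of
$H^2(BC_p)$. Multiplication by $z$ is injective on the positive degree
cohomology of any $\F C_p$--module, so $ya\neq0$. Hence
\[
\St(aU)=\big(\St a+(m/2)\,ya\big)U
\]
vanishes for at most one residue class of $m/2$.
\end{proof}

\begin{proposition}
\label{lower} Let $b=2p^3$, and let $m$ be large and as in
Lemma~\ref{thom}. There is a layer map $f$ such that $X_f$ has a
co--$A_n$ structure but no co--$A_{n+1}$ structure.
\end{proposition}
\begin{proof}
Let $W$ be a $(pm+2p^3)$--skeleton of $\Sigma\D_{n+1}$. The dimension
of $K_1$ is less than $pm+2p^3$, so the connecting map
$K_1\lra\Sigma\D_{n+1}$ factors through a map $\delta\colon K_1\lra W$.
Write $\iota\colon K_n\lra K_1$ for the canonical map.

The fibre of $\delta\iota\colon K_n\lra W$ is a finite spectrum with
cells in dimensions $[pm-b,pm+b]$. As $m$ is large, it is
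$\Sigma^\infty Z$ for a complex $Z$ as in Definition~\ref{deflayer}.
Likewise $E=\Sigma^\infty A$. The fibre of $K_n\lra\Sigma\D_{n+1}$ is
$\D_n$, so there is an induced map $\Sigma^\infty Z\lra\D_n$ over
$K_n$. Define $\bar f$ to be the composite
\[
\bar f\colon\Sigma^\infty Z\lra\D_n\lra\D_1.
\]
By~\eqref{criterion}, $X_f$ has a co--$A_n$ structure.

Suppose that it has a co--$A_{n+1}$ structure. Then $\bar f$ lifts to
$\D_{n+1}$, so its composite with $\D_1\lra K_1$ is null homotopic.
That composite is
\[
\Sigma^\infty Z\lra K_n\stackrel{\iota}{\lra}K_1.
\]
Therefore $\iota\simeq g\delta\iota$ for some $g\colon W\lra K_1$, that
is, $(1-g\delta)\iota\simeq*$.

By Lemma~\ref{thom}, $\delta_*\omega=t\xi$ for some
$\xi\in H_{pm-1+q}W$. By~\eqref{gap}, $g_*\xi=0$, and so
$g_*\delta_*\omega=0$. Let $\phi$ be the composite of $K_2\lra K_1$
with $1-g\delta$. Then $\phi_*\omega=\omega$, while the composite of
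$K_n\lra K_2$ with $\phi$ is $(1-g\delta)\iota\simeq*$. This
contradicts Lemma~\ref{essential}.
\end{proof}

Propositions~\ref{upper} and~\ref{lower} are the two parts of
Theorem~\ref{sharp}.

\begin{proof}[Proof of Theorem~\ref{main}]
Given $3\leq n<p$, take $r=n-1$ and apply Proposition~\ref{lower}. The
spaces $A$ and $Z$ are the localisations of finite triple suspensions
$A'$ and $Z'$ of the same connectivities. By Proposition~\ref{cone},
the adjoint of $f$ lifts to $T_n(A\wedge\Gamma^\bullet)$. This space is
the localisation of $T_n(A'\wedge\Gamma^\bullet)$, since $T_n$ is a
finite homotopy limit of highly connected spaces. So some multiple of
the lift, prime to $p$, is the localisation of a map
$Z'\lra T_n(A'\wedge\Gamma^\bullet)$. By~\eqref{adjoint} this gives a
map $Z'\wedge\Gamma^\bullet\lra A'\wedge\Gamma^\bullet$. Its levelwise
cofibre is a co--$A_n$ structure on an $m$--connected finite complex.
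The localisation of that complex at $p$ is $X_f$, which has no
co--$A_{n+1}$ structure. As $m$ can be taken arbitrarily large, the
Theorem follows.
\end{proof}

\end{document}
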